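\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{{\mathbf{R}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\demo}{\par\noindent{\it Proof. \/}}
\newcommand{\enD}{\hfill $\Box$\vspace{3truemm}\par}

\begin{document}

\title{A short proof of the classification of generic singularities\\
of implicit systems on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Davydov, Ishikawa, Izumiya and Sun
that lists, up to smooth orbital equivalence, the singularities of a generic
implicit system on the plane. The normal form at a Whitney umbrella point,
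which they deduce from a result of Arnol'd and Davydov, is obtained here from
one linear functional equation in one variable. The other folded normal forms
are also proved, using only the classical theory of vector fields. The entries
of the list for resonance saddles are corrected.
\end{abstract}

\section{Introduction.}

A smooth ($C^\infty$) map $F:T\R^2\to\R^2$ defines an {\it implicit system}
$F(x,y,\dot x,\dot y)=0$ on the plane. The set $S=F^{-1}(0)$ is the
{\it system surface}, and its projection to the plane is the {\it folding}.
Each point of $S$ is a tangent vector, the {\it velocity} at that point. We
always assume that the system has {\it locally bounded derivatives}, which means
that the folding is proper. The space of systems carries the fine Whitney
topology.

Replacing a nonzero velocity by the line it spans gives the {\it 1-folding},
a map from $S$ to the space of directions on the plane. Where this map is an
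immersion, the system amounts to one implicit equation $G(x,y,dy/dx)=0$. The
generic normal forms of such equations are due to Cibrario (see \cite{Ar1}),
Davydov \cite{Da1}, and Davydov and Rosales-Gonz\'alez \cite{DR}. The main
theorem of Davydov, Ishikawa, Izumiya and Sun \cite{DIIS} says that a generic
system has just one further singularity,
$$
\dot x=\pm1,\qquad (\dot y)^2=x(x-y)^2,
$$
which occurs where the 1-folding has a Whitney umbrella.

The proof in \cite{DIIS} obtains genericity from Goryunov's theorem on
projections and from the stability theory of proper maps. It quotes the normal
forms of implicit equations. At the umbrella it brings a first integral to a
preliminary form, and for the decisive step (Lemma 3.9 there) it refers to the
work of Arnol'd \cite{Ar2} and Davydov \cite{Da2} on relaxation type equations.

The proof below uses none of these results. Genericity is a count of Taylor
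coefficients. At the umbrella we restrict a first integral to the double curve
of the 1-folding and normalize this function of one variable. After that, the
straight segment joining any two first integrals is trivialized by a vector
field given by an explicit formula. So the only formal series and the only
estimate needed for the umbrella are in one variable. The Malgrange preparation
theorem is not used.

Several ingredients are borrowed. The splitting of a first integral into even
and odd parts comes from the proof of Cibrario's normal form in \cite{Ar1} and
is used in \cite{DIIS}. O.~Thom \cite{Th} classifies pairs of holomorphic Morse
foliations by restricting them to their tangency curves, with the help of pairs
of involutions and Moser's path method; the same principle is at work here. As
far as I recall, a pair of involutions also underlies Arnol'd's discussion of the
analytic moduli of the present singularity. Lemma \ref{line} is a symmetric
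case of Takens' theory of diffeomorphisms of the line \cite{Ta}, and we prove it
directly by the usual summation along orbits. Lemma \ref{red} is a form of
Davydov's reduction theorem \cite{Da1}, and the idea of its proof is close to
Bogaevsky's passage from contact to point equivalence \cite{Bo}. I have not been
able to compare the argument with the full texts of \cite{Ar2} and \cite{Da2},
and I claim no priority for its separate steps.

Section \ref{cl} contains the statements and section \ref{pf} the proofs. The
separate classification of Clairaut systems in \cite{DIIS} is not considered.

\section{Classification of singularities.}\label{cl}

We regard a germ of a system as a map germ $(\R^2,0)\to T\R^2$, with base point
$g$ and velocity $V$. Two germs are {\it smoothly orbitally equivalent}, or
simply {\it equivalent}, if
$$
\phi\circ g=g'\circ\psi,\qquad d\phi(V)=\rho\cdot V'\circ\psi
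$$
for some diffeomorphism germs $\phi,\psi$ and a smooth function $\rho>0$. If
$\rho<0$ is also allowed, they are {\it equivalent up to sign}. The umbrella
normal form stands for the germ $(v,y)\mapsto(v^2,y,\pm1,v(v^2-y))$.

\begin{theorem}\label{gen1}
For an open dense set of systems, $S$ is a smooth surface (possibly empty), and
its germ at each regular point of the folding is equivalent to the germ at the
origin of a system in Table 1. For a residual set of systems the resonance
saddle does not occur.
\end{theorem}

\begin{center}\small
{\bf Table 1}\nopagebreak\\[1mm]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Singularity & Normal form & Restrictions\\ \hline
Nonsingular point & $\dot x=1,\ \dot y=0$ & \\ \hline
Nonresonance saddle & $\dot x=x,\ \dot y=\lambda y$ & $\lambda<0,\ \lambda\notin\Q$\\ \hline
Resonance saddle & $\dot x=x[1+\varepsilon(\nu^m+a\nu^{2m})],\ \dot y=\lambda y$
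 & $(*)$, $\nu=x^{r_1}y^{r_2}$\\ \hline
Node & $(\dot x,\dot y)=\pm(x,\lambda y)$ & $\lambda>1,\ \lambda\notin\N$\\ \hline
Focus & $(\dot x,\dot y)=\pm(x,y)+\lambda(y,-x)$ & $\lambda>0$\\ \hline
\end{tabular}
\end{center}

In both tables $(*)$ means that $\lambda=-r_1/r_2$ with coprime positive integers
$r_1\neq r_2$, that $m\ge1$ is an integer, $\varepsilon\in\{0,\pm1\}$ and $a\in\R$.
The main theorem is the following one (Theorem 2.4 of \cite{DIIS}).

\begin{theorem}\label{gen2}
For an open dense set of systems, the germ at each critical point of the folding
is equivalent to the germ over the origin of a system in Table 2. For a residual
set of systems the folded resonance saddle does not occur.
\end{theorem}

\begin{center}\small
{\bf Table 2}\nopagebreak\\[1mm]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Singularity & Normal form & Restrictions\\ \hline
Folded regular point & $\dot x=\pm1,\ (\dot y)^2=x$ & \\ \hline
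Folded nonresonance & $\dot x=1,\ (\dot y)^2=y-kx^2$ & $k=\lambda/(2\lambda+2)^2$,\\
saddle & & $\lambda<0,\ \lambda\notin\Q$\\ \hline
Folded resonance & $\dot x=1,\ (\dot y)^2=y-kx^2$ & $k=\lambda/(2\lambda+2)^2$,\\
saddle & $\qquad{}+\varepsilon x^2(x^n+ax^{2n})$ & $(*)$, $n=m(r_1+r_2)$\\ \hline
Folded node & $\dot x=1,\ (\dot y)^2=y-kx^2$ & $k=\lambda/(2\lambda+2)^2$,\\
 & & $\lambda>1,\ \lambda\notin\N$\\ \hline
Folded focus & $\dot x=1,\ (\dot y)^2=y-kx^2$ & $k=(1+\lambda^{-2})/16,\ \lambda>0$\\ \hline
Whitney umbrella point & $\dot x=\pm1,\ (\dot y)^2=x(x-y)^2$ & \\ \hline
Pleated singular point & $\dot x=1,\ x=\dot y\,\varphi(y,\dot y)$
 & $\varphi=\varphi_{\dot y}=0\neq\varphi_y\varphi_{\dot y\dot y}$ at $0$\\ \hline
\end{tabular}
\end{center}

\begin{rem}\label{corr}{\rm
The tables differ from those of the arXiv version of \cite{DIIS} only for
resonance saddles. There $m=1$, and Table 2 has $\varepsilon x$ in place of
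$\varepsilon x^2$. By the last assertions of the theorems, the lists printed there
hold on a residual, hence dense, set. On an open dense set they cannot hold
without a correction; see Remark \ref{why}.}
\end{rem}

\section{Reduction to the normal forms.}\label{pf}

We first determine the types of points of a generic system and then reduce each
type to its normal form. A {\it unit} is a smooth germ that does not vanish at the
origin. We use Thom's jet transversality theorem, the Morse lemma with parameters,
and the lemmas of Hadamard and Borel (see \cite{GG}). We also use Whitney's lemma
\cite{Wh}: a smooth function that is even in $v$ is a smooth function of $v^2$ and
the other variables. The facts on vector fields that we need are stated in
subsection \ref{vf}; they play no part at the umbrella.

\subsection{Critical points of a generic folding.}

Call a zero of a plane vector field {\it good} if its linear part satisfies
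$$
\tr\neq0,\qquad k:=\det/(2\tr)^2\notin E:=\{j/(2j+2)^2 : j=0,1,2,\dots\}.
$$
The set $E$ is closed, and $k=\lambda/(2\lambda+2)^2$ for the ratio $\lambda$ of the
eigenvalues. So a good zero is a saddle with $\lambda\ne-1$, a nonresonance node or
a focus.

Let $S$ be smooth near a point $P$ at which the folding has rank one and the velocity
is not zero. Choose linear coordinates with $\dot x\ne0$ and $dx|_S\neq0$ at $P$, and
let $p=\dot y/\dot x$ be the slope. One of the functions $v=\dot x$, $v=\dot x+p$ has
nonzero derivative along the kernel of the folding. In the coordinates $x,y,p,v$ of
$T\R^2$ the surface is then a graph
\begin{equation}\label{graph}
y=y(x,v),\qquad p=p(x,v),\qquad\mbox{with }\ y_v(P)=0 .
\end{equation}
The trajectories on $S$ are tangent to the kernel of $\omega=dy-p\,dx$, that is, to the
{\it lifted field} $X=y_v\pa_x+(p-y_x)\pa_v$. A change of coordinates multiplies
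$\omega$ and $X$ by units. Consider the values at $P$ of
\begin{equation}\label{three}
y_{vv},\qquad p_v,\qquad y_x-p .
\end{equation}
They are nonzero, respectively, when $P$ is a fold point, when the 1-folding is an
immersion at $P$, and when the velocity is transverse to the image of $T_PS$.

Suppose that the first and the third are nonzero. The Morse lemma gives
$y=y_0(x)\pm\tilde v^2$ on $S$. Take $\pm(y-y_0(x))$, $x-x(P)$ and $\tilde v$ as new $x$,
$y$ and $v$. We obtain {\it fold coordinates}: $v,y$ are coordinates on $S$ centred at
$P$, the folding is given by $x=v^2$, and $\dot x(P)\neq0$. For the slope $p$ in such
coordinates define a smooth function $B(x,y)$ by
$$
p(v,y)-p(-v,y)=2vB(v^2,y).
$$
Up to a unit, the left side is the determinant of the two velocities over one point of
the plane. Hence another choice of fold coordinates multiplies $B|_{x\ge0}$ by a unit.
The 1-folding is an immersion at $P$ exactly when $B(0)\neq0$.

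\begin{proposition}\label{types}
For an open dense set of systems, $S$ is smooth, and near a regular point of the folding
it is the graph of a vector field with only good zeros. At each critical point the rank
is one, the velocity is not zero, and one of the following holds:
\begin{itemize}
\item[{\rm(R)}] none of the numbers {\rm(\ref{three})} vanishes;
\item[{\rm(P)}] only $y_{vv}$ vanishes, and $y_{xv}y_{vvv}\neq0$;
\item[{\rm(S)}] only $y_x-p$ vanishes, and the zero of $X$ is good;
\item[{\rm(U)}] only $p_v$ vanishes, and $B_y(B_x+pB_y)\neq0$ in fold coordinates.
\end{itemize}
For a residual set of systems, all the saddles that occur have irrational $\lambda$.
\end{proposition}

The inequality in (U) says that $dB$ vanishes neither on the tangent to the line $x=0$
of critical values nor on the velocity. So it does not depend on the fold coordinates.

\smallskip
\demo
We count conditions on the 4-jet of $F$ at a point where $F=0$. The inequality
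${\rm rank}\,dF<2$ has codimension 3. A folding of rank zero means
$\pa F/\pa(\dot x,\dot y)=0$, which has codimension 4. A critical point with zero velocity
has codimension 3.

In the remaining cases $S$ is the graph of a vector field or a graph (\ref{graph}). The jet
of the graph depends submersively on the jet of $F$, since any deformation of the graph is
obtained by composing $F$ with a shift of the dependent variables. So we may count
conditions on the jet of the graph. A zero of a vector field that is not good has
codimension 3. So has the vanishing of $y_v$ and two of the numbers (\ref{three}). If $y_v$
and just one of them vanish, a failure of (P), (S) or (U) is a third independent condition.
For (P) this is clear. For (S) the linear part of $X$ has
$$
\tr=p_v,\qquad \det=y_{xv}(p_v-y_{xv})-y_{vv}(p_x-y_{xx}),
$$
so $\pa k/\pa p_x\neq0$. For (U), the 3-jet of the slope in the fold coordinates built above
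depends smoothly on the 4-jet of (\ref{graph}). For fixed $y(x,v)$ it depends
diffeomorphically on the 3-jet of the old slope. In terms of the new slope,
$B(0)=p_v$, $B_y(0)=p_{vy}$ and $B_x(0)=p_{vvv}/6$ are independent coefficients.

Together with $F=0$, this puts the excluded jets in a countable union of submanifolds of
codimension at least $5>\dim T\R^2$. By Thom's theorem a residual set of maps $F$ avoids
them. The same holds if countably many further values of $k$ are excluded.

The jets allowed in the first part of the proposition form an open set, because all the
inequalities persist and $E$ is closed. So the maps with only such jets form an open set in
the fine topology. Finally, the folding is proper exactly when $F\ne0$ on a closed set
$\{|(\dot x,\dot y)|\ge C(x,y)\}$ with $C$ continuous. This is an open condition too, so
the conclusions hold within our space of systems.
\enD

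\subsection{A lemma on functions of one variable.}

\begin{lemma}\label{line}
Let $\gamma(v)=av^2+bv^4+cv^5+O(v^6)$ be a smooth germ with $ac\neq0$. Then there are
diffeomorphism germs $\kappa$ and $s$ of $(\R,0)$, with $s$ odd, such that
$$
\kappa\circ\gamma=\gamma_0\circ s,\qquad\mbox{where }\ \gamma_0(s)=s^2(1+s^3)^{-2/3}.
$$
\end{lemma}

\demo
Write $\gamma=aq^2$, where $q=v+\cdots$ is a coordinate. Let $\tau$ be the involution
$q\mapsto-q$, and put $f(v)=-\tau(v)$. The identity $\gamma(-f(v))=\gamma(v)$ gives
$$
f(v)=v-ev^4+O(v^5),\qquad e=-c/a .
$$
Replacing $v$ by $-v$ if necessary, assume $e>0$. It is enough to find an odd function
$z=v^{-3}\cdot(\mbox{unit})$ that solves the Abel equation
\begin{equation}\label{abel}
z\circ f-z=1\qquad\mbox{for small } v>0 .
\end{equation}
Indeed, for odd $z$ the left side equals $-(z+z\circ\tau)$. It is therefore $\tau$-invariant,
and (\ref{abel}) holds for $v<0$ as well. Thus $2z+1$ changes sign under $\tau$. The function
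$s=(2z)^{-1/3}$ is an odd coordinate, and $\gamma_0\circ s=(2z+1)^{-2/3}$ is even in $q$ and has
a nondegenerate minimum. By Whitney's lemma it equals $\kappa(aq^2)$ with $\kappa'(0)\neq0$.

We first solve (\ref{abel}) up to a flat error. For $z_j=v^{2j-3}$, $j\ge0$, the function
$$
z_j\circ f-z_j=(3-2j)e\,v^{2j}+O(v^{2j+1})
$$
is smooth and $\tau$-invariant. So its Taylor series is a series in $q^2$, and it begins with
a nonzero multiple of $q^{2j}$. Hence $\sum c_j(z_j\circ f-z_j)=1$ formally for suitable numbers
$c_j$, with $c_0=1/(3e)$. By Borel's lemma take a smooth $A(x)$ with Taylor series $\sum c_jx^j$,
and put $\zeta=v^{-3}A(v^2)$. Then $\zeta\circ f-\zeta-1$ is flat at $v=0$.

Now use $\zeta$ as a coordinate for small $v>0$; it ranges over a neighbourhood of $+\infty$.
Since $d/d\zeta=v^4\cdot(\mbox{unit})\cdot d/dv$, a function is flat at $v=0$ exactly when it is
{\it rapidly decreasing} in $\zeta$, which means that it and all its derivatives are $O(\zeta^{-M})$
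for every $M$. So $f$ becomes
$$
T(\zeta)=\zeta+1+R(\zeta)
$$
with $R$ rapidly decreasing. We work on a half-line $\zeta\geq\zeta_0\geq 1$ on which
$|R|,|R'|\le1/2$. There the iterates satisfy $T^n(\zeta)\ge\zeta+n/2$.

Each derivative of $T^n$ of positive order is bounded uniformly in $n$ and $\zeta$. To see this,
assume it for the orders $1,\dots,l$; for $l=0$ nothing is assumed. For any rapidly decreasing $G$
and any $M$ the chain rule gives
\begin{equation}\label{est}
|(G\circ T^n)^{(i)}(\zeta)|\le C\,(\zeta+n/2)^{-M},\qquad 0\le i\le l,
\end{equation}
with $C$ independent of $n$ and $\zeta$. Take $G=\log(1+R')$. Then
$\log(T^n)'=\sum_{j<n}G\circ T^j$ and its derivatives up to order $l$ are uniformly bounded, which
proves the claim for the order $l+1$.

So (\ref{est}) holds for all $i$, and $\delta=\sum_{n\ge0}R\circ T^n$ is smooth and rapidly
decreasing. Clearly $\delta-\delta\circ T=R$. Extend $\delta$ to an odd flat function of $v$. Then
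$z=\zeta+\delta$ solves (\ref{abel}).
\enD

\subsection{Folded regular points and Whitney umbrella points.}

\begin{proposition}\label{umb}
Any two germs of type {\rm(R)} are equivalent up to sign, and so are any two germs of type {\rm(U)}.
\end{proposition}

\demo
Take fold coordinates and put $\sigma(v,y)=(-v,y)$. The words even and odd refer to $\sigma$. The form
$\omega=dy-2vp\,dv$ does not vanish, so it has a first integral $I$ with $I(0)=0$ and
$dI=(\mbox{unit})\cdot\omega$.

By Whitney's lemma a diffeomorphism commuting with $\sigma$ has the form $(vA_1(v^2,y),A_2(v^2,y))$,
so it covers the diffeomorphism $(xA_1^2,A_2)$ of the plane. For $v\neq0$ the velocity spans the
projection of $\ker dI$. By continuity, two germs are therefore equivalent up to sign as soon as a
diffeomorphism commuting with $\sigma$ carries a first integral of one to a first integral of the other.

Write $I=u+w$ with $u$ even and $w$ odd. Since $du=dI$ at the origin, $u$ can replace $y$ as a fold
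coordinate. We have
$$
2\,du\wedge dw=\sigma^*dI\wedge dI,\qquad \sigma^*\omega\wedge\omega=-4v^2B\,dy\wedge dv .
$$
Thus, in the coordinates $u,v$,
\begin{equation}\label{wv}
w_v=v^2B\cdot(\mbox{unit}),\qquad w|_{v=0}=0 .
\end{equation}
For type (R) this gives $w=v^3\cdot(\mbox{even unit})$. With $w^{1/3}$ as the new $v$ we get $I=u+v^3$,
and the first assertion follows.

Consider type (U). The slope in the coordinates $x,u$ is $-w_v/(2v(1+w_u))$, and by (\ref{wv}) it
vanishes at the origin. So (U) means that $B=0\neq B_xB_u$ at the origin. The {\it double curve}
$D=\{B=0\}\subset S$ is thus given by $u=\chi(v^2)$ with $\chi(0)=0\neq\chi'(0)$, and
\begin{equation}\label{wv2}
w_v=v^2\,(u-\chi(v^2))\,U
\end{equation}
with an even unit $U$. Integrating in $v$ and then putting $u=\chi(v^2)$, we find
\begin{equation}\label{ID}
I|_D=\chi(v^2)+\tfrac{2}{15}\chi'(0)U(0)\,v^5+O(v^7).
\end{equation}
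Apply Lemma \ref{line} to this function. Replace $I$ by $\kappa\circ I$, $v$ by $s(v)$ and $x$ by
$s(v)^2$, and let $u,w$ be the even and odd parts of the new integral. The curve $D$ is unchanged.
Formulas (\ref{wv2}) and (\ref{ID}) hold again, with new $\chi$ and $U$, since they were derived for
arbitrary fold coordinates and an arbitrary first integral. But now
$$
I|_D=\gamma_0(v)=v^2-\tfrac23v^5+\cdots .
$$
Hence $\chi(v^2)$ is the even part of $\gamma_0$, $w|_D$ is its odd part, and $U(0)=-5$. None of these
depends on the germ.

Let $u+w_0$ and $u+w_1$ be the integrals of two germs normalized in this way, and let $U_0,U_1$ be their
units in (\ref{wv2}). The difference $w_1-w_0$ is odd, is divisible by $v^3$, and vanishes on $D$. By
Hadamard's lemma
$$
w_1-w_0=v^3(u-\chi(v^2))H
$$
with $H$ smooth and even. For $0\le t\le1$ put $w_t=(1-t)w_0+tw_1$ and $U_t=(1-t)U_0+tU_1$. Since
$U_t(0)=-5$, the vector field
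$$
Z_t=-\frac{vH}{U_t}\,\frac{\pa}{\pa v}
$$
is smooth. It is $\sigma$-invariant and vanishes at the origin, and by (\ref{wv2}) it satisfies
$\pa_tw_t+Z_tw_t=0$. Its flow from $t=0$ to $t=1$ commutes with $\sigma$ and pulls $u+w_1$ back to
$u+w_0$.
\enD

\subsection{Folded saddles, nodes and foci.}\label{vf}

For vector fields with a good zero at the origin write $X_0\sim X_1$ if one is carried to the other by a
diffeomorphism with identity linear part, followed by multiplication by a function equal to $1$ at the
origin. We recall three classical facts.

(a) Smooth vector fields with the same Taylor series at a hyperbolic zero are conjugate by a smooth
diffeomorphism with identity linear part (the Sternberg--Chen theorem \cite{Ch}). By Borel's lemma, the
relation $\sim$ can therefore be checked on formal series.

(b) At a focus, a nonresonance node or a saddle with irrational $\lambda$, a field is formally conjugate
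to its linear part (Poincar\'e; see \cite[\S4]{IY}).

(c) At a saddle with eigenvalues $\mu_1>0$ and $\mu_2=-\mu_1r_1/r_2$, the Poincar\'e--Dulac normal form,
divided by a unit, is
$$
\dot\xi=\xi(\mu_1+\theta(\nu)),\qquad\dot\eta=\mu_2\eta,\qquad
\nu=\xi^{r_1}\eta^{r_2},\quad\theta=\sum_{j\ge1}\theta_j\nu^j .
$$
If $\theta\ne0$, its formal class under $\sim$ is determined by the leading term $\theta_m\nu^m$ and the
residue of $d\nu/(\nu\theta)$. This is the formal classification of the fields $\dot\nu=r_1\nu\theta(\nu)$
on the line \cite[\S4]{IY}, because a change $\nu\mapsto\nu A(\nu)$ with $A(0)=1$ is induced by
$\xi\mapsto\xi A(\nu)^{1/r_1}$. The residue is $-\theta_{2m}/\theta_m^2$ plus a function of
$\theta_m,\dots,\theta_{2m-1}$.

\smallskip
At a point of type (S) choose centred affine coordinates in which the velocity is $\pa_x$. Then $x,p$ are
coordinates on $S$, and $S$ is given by $y=A_1p^2+A_2xp+A_3x^2+O(3)$ with $A_1\neq0$. Here $O(j)$ denotes
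terms of order at least $j$. Taking $A_1y+A_2x^2/4$ as the new $y$ and dividing the velocity by $\dot x$,
we get
\begin{equation}\label{Y}
\dot x=1,\qquad y=Y(x,p)=p^2+kx^2+O(3).
\end{equation}
The lifted field is $X_Y=Y_p\pa_x+(p-Y_x)\pa_p$. Its linear part has trace $1$ and determinant $4k$, so
$k$ has the same meaning as before.

\begin{lemma}\label{red}
Two systems {\rm(\ref{Y})} with $X_{Y_0}\sim X_{Y_1}$ are equivalent.
\end{lemma}

\demo
We first join the systems by a path along which the lifted foliation is constant. Denote the coordinates on
both surfaces by $x,v$. The forms $\omega_i=dY_i(x,v)-v\,dx$ are the contractions of $dx\wedge dv$ with
$X_{Y_i}$. So $\omega_1=\rho\,\Phi^*\omega_0$, where $\rho(0)=1$ and $\Phi$ has identity linear part. Put
$\Phi_t=(1-t)\,{\rm id}+t\Phi$, and define
$$
\omega_t=(1-t+t\rho)\,\Phi_t^*\omega_0=a_t\,dx+b_t\,dv,
$$
$$
y_t=(1-t)Y_0(x,0)+tY_1(x,0)+\int_0^vb_t\,dv,\qquad p_t=\pa_xy_t-a_t .
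$$
Then $dy_t-p_t\,dx=\omega_t$, and for $t=0,1$ the map $(x,y_t,p_t)$ is the 1-folding of the given system.
Compose this map with $\Phi_t^{-1}$ and denote the result by $(x_t,y_t,p_t)$. Now $dy_t-p_t\,dx_t$ is a unit
multiple of $\omega_0$ for each $t$. All the $\omega_t$ have the same 1-jet, so
$$
x_t=x+O(2),\qquad y_t=v^2+kx^2+O(3),\qquad p_t=v+O(2).
$$
In particular $g_t=(x_t,y_t)$ is a fold. Its involution $\sigma_t$ is smooth in $t$ by the Morse lemma, and
$p_t-p_t\circ\sigma_t$ has nonzero differential.

Put $h=\pa_ty_t-p_t\,\pa_tx_t$. The functions
$$
\alpha=-\frac{h-h\circ\sigma_t}{p_t-p_t\circ\sigma_t},\qquad\beta=h+p_t\alpha
$$
are smooth and $\sigma_t$-invariant. By Whitney's lemma they are smooth functions of $x_t,y_t,t$, so they
define a time-dependent field $\alpha\pa_x+\beta\pa_y$ on the plane. From $\beta-p_t\alpha=h=O(3)$ we get
$\alpha=\beta=\beta_x=0$ at the origin. Hence the flow $\phi_t$ of this field fixes the origin and the oriented
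direction of $\pa_x$ there.

The equality $h=\beta-p_t\alpha$ says that $\pa_tg_t-(\alpha,\beta)$ is parallel to $(1,p_t)$. So after
transforming the $t$-th system by $\phi_t^{-1}$ we have $\pa_ty_t=p_t\,\pa_tx_t$. Now regard $x_t,y_t,p_t$ as
functions $\bar x,\bar y,\bar p$ of the three variables $x,v,t$. The form $\Omega=d\bar y-\bar p\,d\bar x$ has no
$dt$ term, so it is a multiple of $\omega_0$. Therefore $\Omega\wedge d\Omega=0$, that is,
$d\bar x\wedge d\bar y\wedge d\bar p=0$. But $\bar x,\bar p,t$ are coordinates near the segment $x=v=0$,
$0\le t\le1$. So $\bar y$ is a function of $\bar x,\bar p$ alone, and the transformed 1-foldings for $t=0$ and
$t=1$ have the same image.
\enD

\begin{proposition}\label{fs}
A germ of type {\rm(S)} is equivalent to a folded saddle, node or focus of Table 2 with the same $k$.
\end{proposition}

\demo
The field of $p^2+kx^2$ is the linear part of $X_Y$. So (a) and Lemma \ref{red} settle case (b), and also case
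(c) with $\theta=0$.

Consider (c) with $\theta\neq0$, and put $N=r_1+r_2$. We claim that adding $c\,x^{2+jN}$ to $Y$ keeps
$\theta_1,\dots,\theta_{j-1}$ and adds $C_jc$ to $\theta_j$, where $C_j\neq0$ depends only on $j$ and the linear
part. Indeed, it adds to $X_Y$ the Hamiltonian field of $c\,x^{2+jN}$, which is homogeneous of degree $1+jN$. Up
to that degree the Poincar\'e--Dulac form changes only by the resonant part of the added field. This part is the
Hamiltonian field of the term in $\xi\eta\nu^j$ of $c\,x^{2+jN}$, where $\xi,\eta$ are linear eigencoordinates.
The linear part of $X_Y$ sends $x$ to $2p$, so $x$ is a multiple of neither $\xi$ nor $\eta$. Hence
$\xi\eta\nu^j$ does occur in $x^{2+jN}$. Its Hamiltonian field is a nonzero multiple of
$$
\nu^j\left[(1+jr_2)\,\xi\pa_\xi-(1+jr_1)\,\eta\pa_\eta\right],
$$
which sends $\nu$ to $(r_1-r_2)\nu^{j+1}\neq0$. The unit in (c) changes by $O(\nu^j)$, and this affects
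$\dot\nu=r_1\nu\theta$ only by $O(\nu^{j+2})$. The claim follows.

Let $\theta_m\nu^m$ be the leading term for $X_Y$. Put $n=mN$ and
$$
Y_1=p^2+kx^2+b\,x^{2+n}+c\,x^{2+2n}.
$$
By the claim we can choose $b\neq0$ so that $X_{Y_1}$ has the same leading term as $X_Y$, and then $c$ so that it
has the same residue. By (a), (c) and Lemma \ref{red} the two systems are equivalent. A scaling
$(x,y)\mapsto(tx,t^2y)$ with $t>0$ makes $|b|=1$.
\enD

\subsection{Proofs of Theorems \ref{gen1}, \ref{gen2}.}

Take the open dense set and the residual set of Proposition \ref{types}.

At a regular point of the folding the system is a vector field. Where the field does not vanish it can be
rectified. At a good zero, facts (a)--(c), a linear change of coordinates and a positive constant factor give the
other rows of Table 1. This proves Theorem \ref{gen1}.

Now consider a critical point. In fold coordinates the slope $p=v$ has $B=1$ and is of type (R). The slope
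$p=v(v^2-y)$ has $B=x-y$ and is of type (U). By Proposition \ref{umb}, every germ of type (R) or (U) is therefore
equivalent to
$$
\dot x=\pm1,\ \ (\dot y)^2=x\qquad\mbox{or}\qquad\dot x=\pm1,\ \ (\dot y)^2=x(x-y)^2,
$$
respectively. Type (S) is covered by Proposition \ref{fs}.

For type (P) choose centred affine coordinates in which the velocity is $\pa_x$ and the image of $T_PS$ is the
$y$-axis. Then $y,p$ are coordinates on $S$, and $x=\psi(y,p)$ with $d\psi(0)=0$. The change
$x\mapsto x-\psi(y,0)$ has identity linear part and preserves the condition $p=0$. After it, $x$ vanishes on the
curve $p=0$ of $S$, so $x=p\,\varphi(y,p)$. The conditions $y_v=y_{vv}=0\ne y_{xv}y_{vvv}$ are the invariant
conditions that define a pleat of the folding. In the present coordinates they read
$\varphi=\varphi_p=0\neq\varphi_y\varphi_{pp}$ at the origin. Dividing the velocity by $\dot x>0$ gives the last
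row of Table 2. This proves Theorem \ref{gen2}.
\enD

\begin{rem}\label{why}{\rm
Here is why the resonance rows have to be enlarged. Any open dense set contains a system with a folded saddle,
since such points persist. For some $d$ it then contains all $C^d$-small perturbations of this system supported in a
fixed ball around that point. One of them has $\lambda=-r_1/r_2$ with $r_1+r_2>d$. Finitely many Taylor coefficients
of order greater than $d$ can be changed at will by an arbitrarily $C^d$-small perturbation. So, by the claim in the
proof of Proposition \ref{fs}, every value of the orbital invariant $m$ occurs with this $\lambda$. On the other hand,
for a polynomial normal form with fixed linear part and parameters $\varepsilon,a$, the $\theta_j$ are polynomials in
the parameters. By Hilbert's basis theorem such a form realizes only finitely many values of $m$. The same argument
applies to Table 1.}
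\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar1} V.I. Arnol'd, {\it Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed.,
Springer, 1988.

\bibitem{Ar2} V.I. Arnol'd, Contact structure, relaxation oscillations and singular points of implicit differential
equations, in {\it Global Analysis -- Studies and Applications III}, Lecture Notes in Math. {\bf 1334}, Springer, 1988.

\bibitem{Bo} I.A. Bogaevsky, Implicit ordinary differential equations: bifurcations and sharpening of equivalence,
{\it Izv. Math.} {\bf 78} (2014), 1063--1078.

\bibitem{Ch} K.-T. Chen, Equivalence and decomposition of vector fields about an elementary critical point,
{\it Amer. J. Math.} {\bf 85} (1963), 693--722.

\bibitem{Da1} A.A. Davydov, Normal form of a differential equation, not solvable for the derivative, in a neighborhood
of a singular point, {\it Funct. Anal. Appl.} {\bf 19} (1985), 81--89.

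\bibitem{Da2} A.A. Davydov, The normal form of slow motions of an equation of relaxation type and fibrations of binomial
surfaces, {\it Math. USSR-Sb.} {\bf 60} (1988), 133--141.

\bibitem{DIIS} A.A. Davydov, G. Ishikawa, S. Izumiya, W.-Z. Sun, Generic singularities of implicit systems of first order
differential equations on the plane, {\it Japan. J. Math.} {\bf 3} (2008), 93--119. Statements and numbering are quoted
from arXiv:math/0302134.

\bibitem{DR} A.A. Davydov, E. Rosales-Gonz\'alez, Complete classification of generic linear second-order partial
differential equations in the plane, {\it Dokl. Akad. Nauk} {\bf 350} (1996), 151--154.

\bibitem{GG} M. Golubitsky, V. Guillemin, {\it Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, {\it Lectures on Analytic Differential Equations}, Amer. Math. Soc., 2008.

\bibitem{Ta} F. Takens, Normal forms for certain singularities of vectorfields, {\it Ann. Inst. Fourier} {\bf 23}, no.~2
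(1973), 163--195.

\bibitem{Th} O. Thom, Pairs of Morse functions, arXiv:1703.06427.

\bibitem{Wh} H. Whitney, Differentiable even functions, {\it Duke Math. J.} {\bf 10} (1943), 159--160.

\end{thebibliography}

\end{document}
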